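\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\var}{var}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\numberwithin{equation}{section}

\begin{document}

\title[The centred maximal function diminishes the crossing variation]
{The one-dimensional centred maximal function diminishes the crossing variation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 42B25; Secondary 26A45}
\keywords{Maximal function, bounded variation, crossings, total variation flow}

\begin{abstract}
The variation of a function is the limit as $q\to1$ of quantities $\var_q$ that count its crossings of intervals.
For $q\ge1.51$ we prove the sharp inequality $\var_q(Mf)\le\var_q(f)$ for the centred Hardy--Littlewood maximal function, with no assumption on the shape of $f$, and we describe maximisers.
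The inequality also holds on the integers and for weighted averages, where it can fail for $q\le4/3$.
The conjectured case $q=1$ remains open; we prove it for functions with two peaks.
\end{abstract}

\maketitle

\section{Introduction}

For a locally integrable function $f\colon\R\to\R$, let
\[
Mf(x)=\sup_{r>0}\frac1{2r}\int_{x-r}^{x+r}|f(y)|\dd y .
\]
Kurka \cite{Kur15} showed that $\var(Mf)\le240004\var(f)$, and it is conjectured that
\begin{equation}\label{e:conj}
\var(Mf)\le\var(f)
\end{equation}
for every $f$ of bounded variation \cite{BCHP12,Kur15,CW26}.
Bilz and Weigt \cite{BW21} established \eqref{e:conj} for indicator functions, and more generally for $f\ge0$ that equal $0$ or $Mf$ at almost every point.
Hagelstein, Kosz and Stempak \cite{HKS24} treated step functions whose nonzero pieces are separated by zeros.
Carneiro and Weigt \cite{CW26} extended the indicator case to all radially decreasing kernels.
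Each of these proofs uses that $f$ vanishes between its peaks.

We obtain the constant $1$ for functions of arbitrary shape, at the price of raising an exponent.
Given $\alpha<\beta$, call a point $x$ \emph{low} if $f(x)<\alpha$ and \emph{high} if $f(x)>\beta$.
The \emph{crossing number} $N_f(\alpha,\beta)$ is the supremum of all $n$ for which there are points $x_0<\dots<x_n$ that are alternately low and high, starting with either kind. It is $0$ if there are no such points.
For $q>1$ we define the \emph{crossing variation} by
\[
\var_q(f)^q=q(q-1)\iint_{\alpha<\beta}N_f(\alpha,\beta)\,(\beta-\alpha)^{q-2}\dd\alpha\dd\beta .
\]
For a monotone function $\var_q(f)=\var(f)$, and for an indicator function $\var_q(f)^q=\var(f)$.
As we explain in Section~\ref{s:remarks}, conjecture \eqref{e:conj} is equivalent to the validity of
\begin{equation}\label{e:main}
\var_q(Mf)\le\var_q(f)
\end{equation}
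for all $q>1$. With $\zeta$ the Riemann zeta function, put
\[
c_q=\frac{(q-1)^{q-1}}{q^q}\,\zeta(q).
\]
Both factors decrease strictly in $q$, and $c_q=1$ at $q_0=1.502\ldots$\,.
We call $f$ \emph{unimodal} if $f(y)\ge\min(f(x),f(z))$ whenever $x<y<z$.

\begin{theorem}\label{t:main}
Let $q\ge q_0$. Then \eqref{e:main} holds for every $f\colon\R\to\R$ with $\var_q(f)<\infty$.

Suppose in addition that $q>q_0$, that $f\ge0$ tends to $0$ at $\pm\infty$ and that each value $f(x)$ lies between the one-sided limits of $f$ at $x$.
Then the two sides of \eqref{e:main} agree exactly when $f$ is unimodal.
\end{theorem}

We do not reach the range $1<q<q_0$, so we do not prove \eqref{e:conj}.
To our knowledge, Theorem~\ref{t:main} is the first sharp inequality for $M$ between the variation and the oscillation that is valid for all functions.

The subject goes back to Kinnunen's Sobolev bounds \cite{Kin97} and to the endpoint question of Haj\l asz and Onninen \cite{HO04}.
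The preprints \cite{OAI26,Lon26} answer that question for centred balls in higher dimensions, without sharp constants.
On the line, the constant $1$ is known for the uncentred operator \cite{AP07}, for the heat and Poisson kernels \cite{CS13} and for nontangential operators of aperture at least $1/3$ \cite{Ram19}.
Those maximal functions have no strict local maxima above the graph of $|f|$.
The function $Mf$ does have such maxima, and the task is to pay for them.

\subsection{Weights}

By a \emph{weight} we mean a locally integrable $w\colon\R\to(0,\infty)$ whose integral over every half-line is infinite. Set
\[
M_wf(x)=\sup_{r>0}\frac{\int_{x-r}^{x+r}|f|\,w}{\int_{x-r}^{x+r}w}.
\]
Theorem~\ref{t:main} is the case $w=1$ of the next result, which needs no doubling condition.

\begin{theorem}\label{t:w}
Let $w$ be a weight, $q>1$ and $\var_q(f)<\infty$. Then
\[
\var_q(M_wf)^q\le\max(1,c_q)\var_q(f)^q .
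\]
The second part of Theorem~\ref{t:main} also holds for $M_w$.
\end{theorem}

At the endpoint $q=1$ the same argument loses a logarithm.
We say that $f$ has \emph{at most $n$ peaks} if $\R$ is a union of $n$ intervals on each of which $|f|$ is unimodal.

\begin{theorem}\label{t:peaks}
Let $w$ be a weight and let $f$ be of bounded variation with at most $n$ peaks, $n\ge2$. Then
\[
\var(M_wf)\le\Bigl(1+\frac12+\dots+\frac1{n-1}\Bigr)\var(f).
\]
In particular, \eqref{e:conj} holds for all functions with at most two peaks.
\end{theorem}

For general weights, neither this logarithm nor a lower restriction on $q$ can be avoided, and $c_q$ has the right order as $q\to1$.

\begin{theorem}\label{t:ex}
There are a weight $w$ and indicator functions $f_n$ of unions of $n$ bounded intervals with the following properties.
\begin{enumerate}
\item $\var(M_wf_n)\ge\frac17\log(n)\var(f_n)$ for all $n$.
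\item The lower limit of $\var_q(M_wf_n)^q/\var_q(f_n)^q$ as $n\to\infty$ is at least $7^{-q}\zeta(q)$ for all $q>1$, and it exceeds $1$ if $q\le4/3$.
\end{enumerate}
\end{theorem}

Thus Kurka's inequality fails for $M_w$, even on indicator functions.

\subsection{Discrete setting}

For a bounded $f\colon\Z\to\R$, let $Mf(n)$ be the supremum of the averages of $|f|$ over $\{n-r,\dots,n+r\}$, $r=0,1,\dots$\,.
Define $N_f$ and $\var_q(f)$ as before, using integer points.
Temur \cite{Tem13} proved the analogue of Kurka's inequality for this operator.

\begin{theorem}\label{t:Z}
Let $q\ge q_0$. Then \eqref{e:main} holds for every $f\colon\Z\to\R$ with $\var_q(f)<\infty$.
If $q>q_0$ and $f\ge0$ tends to $0$ at $\pm\infty$, then the two sides agree exactly when $f$ is unimodal.
\end{theorem}

\subsection{Proof strategy}

It is enough to consider step functions.
For us these have finitely many jumps and take the smaller of the two adjacent values at each jump.
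Then their strict superlevel sets are open and $M_wf\ge f$ everywhere.
A \emph{plateau} is a bounded maximal interval of constancy.
It is a \emph{top} if both neighbouring values are smaller and a \emph{bottom} if both are larger.

Let $U_f(\alpha,\beta)$ be the supremum of the number of high points that can be chosen with a low point between any two.
For a step function $f\ge0$, let $U_f^*(\alpha,\beta)$ be the number of components of $\{M_wf>\alpha\}$ on which $f$ exceeds $\beta$ somewhere.
Then $U_f-U_f^*$ counts the peaks of $f$ that are lost when passing to $M_wf$, and the excess of $U_{M_wf}$ over $U_f^*$ comes from new peaks.
We write
\[
\langle U\rangle=q(q-1)\iint_{0<\alpha<\beta}U(\alpha,\beta)(\beta-\alpha)^{q-2}\dd\alpha\dd\beta,
\qquad
c_{q,m}=\frac{(q-1)^{q-1}}{q^q}\sum_{k=1}^mk^{-q}.
\]
The key estimate bounds the new peaks by the lost ones.

\begin{proposition}\label{p:key}
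Let $q>1$, let $w$ be a weight and let $f\ge0$ be a compactly supported step function with at most $m+1$ tops.
Assume that the numbers $\int_a^bw$, where $a<b$ are jumps of $f$, are pairwise different. Then
\[
\langle U_{M_wf}\rangle\le\langle U_f^*\rangle+c_{q,m}\langle U_f-U_f^*\rangle .
\]
\end{proposition}

New and lost peaks occur at different heights, so they cannot be compared level by level.
We compare them at equal times of the total variation flow $f^\sigma$ of $f$.
This flow stays below $M_wf$, so each rising bottom of $f^\sigma$ certifies a loss.
A new peak comes from an interval that stretches over several consecutive bottoms of $f^\sigma$, where $\sigma$ is the excess mass of the interval.
Each string of $k$ bottoms occurs at most once at a given time, and it contributes with the factor $k^{-q}$.

Several ingredients have precedents.
The flow of a step function is well known, see \cite{BF12,BCNO11}.
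Its primitive is a taut string; the modes of taut strings are studied in \cite{BMSW17}, and a relative of Lemma~\ref{l:ends} appears in \cite{Sch15}.
For the step functions considered in \cite{HKS24}, the local maxima of $Mf$ are indexed there by pairs of pieces of $f$.
The matching in Lemma~\ref{l:height} is the elder rule of persistent homology \cite{EH10}.

Proposition~\ref{p:key} is proved in Section~\ref{s:key}, and Theorems~\ref{t:main}--\ref{t:peaks} are deduced in Section~\ref{s:thms}.
Sections~\ref{s:ex} and~\ref{s:Z} deal with Theorems~\ref{t:ex} and~\ref{t:Z}.

\subsection{Further remarks}\label{s:remarks}

\subsubsection*{Other notions of variation}
For any $x_0<\dots<x_n$, at most $N_f(\alpha,\beta)$ of the pairs $x_{i-1},x_i$ consist of a low and a high point. Integration gives
\begin{equation}\label{e:wiener}
\sum_{i=1}^n|f(x_i)-f(x_{i-1})|^q\le\var_q(f)^q .
\end{equation}
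So $\var_q$ dominates Wiener's $q$-variation.
In particular, if $\var_q(f)<\infty$, then $f$ is bounded and has one-sided limits everywhere, including at $\pm\infty$.
For a compactly supported step function $f\ge0$, the number $\var_q(f)^q$ is twice the total persistence of degree $q$, in the sense of \cite{CEHM10}, of its superlevel sets at positive heights.

\subsubsection*{Relation to the conjecture}
\L ochowski \cite{Loc17} showed, for functions with one-sided limits, that $T_f(\epsilon)=\int N_f(\alpha,\alpha+\epsilon)\dd\alpha$ is the infimum of $\var(g)$ over all $g$ with $\sup|f-g|\le\epsilon/2$.
Since $M$ does not increase uniform distances, \eqref{e:conj} implies $T_{Mf}\le T_f$ and hence \eqref{e:main} for all $q>1$.
Applied to Kurka's theorem, this argument gives \eqref{e:main} with a factor $240004^{1/q}$.
Conversely, $T_f(\epsilon)\to\var(f)$ as $\epsilon\to0$, so $\var_q(f)\to\var(f)$ as $q\to1$ for bounded $f$.
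Thus \eqref{e:main} for all $q>1$ implies \eqref{e:conj}.
The proofs below do not use this paragraph.

\section{Proof of Proposition~\ref{p:key}}\label{s:key}

The homeomorphism $W(x)=\int_0^xw$ turns $w\dd x$ into Lebesgue measure and changes none of the counting functions.
We keep the name $f$ for $f\circ W^{-1}$, so the distances between jumps of $f$ are pairwise different.
The maximal function becomes
\[
v(x)=\sup\{u(s,t)\mid s<t,\ \pi(s,t)=x\},\qquad u(s,t)=\frac1{t-s}\int_s^tf,
\]
where $\pi(s,t)=W\bigl(\frac12(W^{-1}(s)+W^{-1}(t))\bigr)$.
We only use that $\pi$ is continuous and $s<\pi(s,t)<t$.
For a level $\alpha>0$ put
\[
G(t)=G_\alpha(t)=\int_0^t(f-\alpha).
\]
Then $u(s,t)>\alpha$ if and only if $G(t)>G(s)$, and $\{v>\alpha\}=\pi(\{u>\alpha\})$.

\subsection{The flow}

Start from $f^0=f$.
As the time $\sigma$ increases, lower each top $T$ with speed $1/|T|$, raise each bottom $V$ with speed $1/|V|$ and keep all other values fixed.
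When neighbouring values meet, merge their intervals and continue with the new tops and bottoms.
Jumps can disappear, but they are never created and never change direction.
So there are finitely many merging times and the number of tops does not increase.
The function $f^\sigma$ stays nonnegative and is eventually zero.

Let $Z^\sigma(t)=\int_{-\infty}^t(f-f^\sigma)$.
Between merging times, the function $t\mapsto\partial_\sigma Z^\sigma(t)$ increases by $1$ across each top, decreases by $1$ across each bottom and is constant elsewhere.
Tops and bottoms alternate, beginning with a top. Integration in time therefore gives
\begin{equation}\label{e:Z}
0\le Z^\sigma\le\sigma,\qquad
Z^\sigma=\begin{cases}0&\text{at upward jumps of }f^\sigma,\\ \sigma&\text{at downward jumps of }f^\sigma.\end{cases}
\end{equation}
Write $f^\sigma(I)$ for the value of $f^\sigma$ on a plateau $I$.
For a top $T$ of $f^\sigma$, \eqref{e:Z} gives $\int_T(f-f^\sigma)=\sigma$ and so
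\begin{equation}\label{e:top}
\max_Tf\ge f^\sigma(T)+\frac\sigma{|T|}.
\end{equation}
Let $E_\alpha^\sigma=\{f^\sigma>\alpha\}$. A \emph{gap} of $E_\alpha^\sigma$ is a component of its complement.

\begin{lemma}\label{l:flow}
Let $\alpha>0$, $\sigma\ge0$ and $s<t$.
\begin{enumerate}
\item If $[s,t]\subseteq[c,d]$, where $(c,d)$ is a component of $E_\alpha^\sigma$, then $G(t)-G(s)>-\sigma$.
This difference is positive if $s=c$ or $t=d$, and it exceeds $\sigma$ if both hold.
\item If $[s,t]$ lies in a gap of $E_\alpha^\sigma$, then $G(t)-G(s)\le\sigma$.
This difference is at most $0$ if $s$ or $t$ is an endpoint of the gap.
\item $E_\alpha^\sigma\subseteq\{v>\alpha\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first two parts follow from \eqref{e:Z} and the identity
\begin{equation}\label{e:G}
G(t)-G(s)=\int_s^t(f^\sigma-\alpha)+Z^\sigma(t)-Z^\sigma(s).
\end{equation}
The third follows from the first and the implication
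\begin{equation}\label{e:record}
G(c)<G(t)<G(d)\ \text{ for all }t\in(c,d)\quad\Longrightarrow\quad v>\alpha\ \text{ on }(c,d).
\end{equation}
To see \eqref{e:record}, note that the pairs $(c,t)$ with $c<t\le d$ and $(t,d)$ with $c\le t<d$ form a connected subset of $\{u>\alpha\}$.
Its image under $\pi$ is an interval with infimum $c$ and supremum $d$.
\end{proof}

Two different bottoms of $f^\sigma$ have different lengths and hence different speeds.
So at all but finitely many times $\sigma>0$ the bottoms have pairwise different values. We call these times \emph{regular}.
We call a level $\alpha>0$ \emph{regular} if
\begin{itemize}
\item $G_\alpha$ takes different values at different jumps of $f$,
\item $\alpha$ is not a value of $f^\sigma$ for $\sigma=0$ or for a merging time $\sigma$, and
\item no two bottoms ever have the value $\alpha$ simultaneously.
\end{itemize}
This excludes finitely many levels.
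At a regular level, $G$ is piecewise linear with nonzero slopes, so its local extrema are jumps of $f$.
Note also that $G(t)\to\mp\infty$ as $t\to\pm\infty$.

\subsection{Lost peaks}

Let $V$ be a bottom of $f^\sigma$, $\sigma>0$.
Let $K^-$ and $K^+$ be the components of $\{f^\sigma>f^\sigma(V)\}$ adjacent to $V$ on the left and right, and put
\[
H(\sigma,V)=\min\bigl(\max_{K^-}f,\ \max_{K^+}f\bigr)-f^\sigma(V).
\]
The maxima are those of the original function $f$. By \eqref{e:top}, $H(\sigma,V)>0$. Define
\[
\Lambda=q\int_0^\infty\sum_{V\text{ bottom of }f^\sigma}\frac{H(\sigma,V)^{q-1}}{|V|}\dd\sigma .
\]

\begin{lemma}\label{l:lost}
$\langle U_f-U_f^*\rangle\ge\Lambda$.
\end{lemma}

\begin{proof}
Fix a regular level $\alpha$.
Let $\mathcal B_\alpha$ be the set of pairs $(\sigma,V)$ such that $V$ is a bottom of $f^\sigma$ with $f^\sigma(V)=\alpha$.
We claim that for $\beta>\alpha$,
\begin{equation}\label{e:lost}
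U_f(\alpha,\beta)-U_f^*(\alpha,\beta)\ge\#\{(\sigma,V)\in\mathcal B_\alpha\mid H(\sigma,V)>\beta-\alpha\}.
\end{equation}

The set $E_\alpha^\sigma$ changes only when a top or a bottom passes through the value $\alpha$.
In the first case a whole component vanishes and in the second a whole gap is filled.
Hence $\partial E_\alpha^\sigma$ only loses points as $\sigma$ increases.

Let $C_1,\dots,C_n$ be, from left to right, the components of $\{f>\alpha\}$ on which $f$ exceeds $\beta$ somewhere. Thus $n=U_f(\alpha,\beta)$.
Let $D_i$ be the closed interval between $C_i$ and $C_{i+1}$.
Each $C_i$ lies in $\{v>\alpha\}$, so the left-hand side of \eqref{e:lost} is the number of $i$ with $D_i\subseteq\{v>\alpha\}$.

Let $(\sigma,V)$ be counted on the right-hand side.
No $C_i$ meets $\partial E_\alpha^\sigma$, so each of $K^-$ and $K^+$ contains some $C_i$.
Take the largest $i$ with $C_i\subseteq K^-$.
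Then $D_i$ contains the right endpoint of $K^-$, and
\[
D_i\subseteq K^-\cup V\cup K^+\subseteq E_\alpha^{\sigma'}\subseteq\{v>\alpha\}
\]
for all $\sigma'$ slightly larger than $\sigma$.
Thus $\sigma$ is the last time at which $D_i$ meets $\partial E_\alpha^\sigma$.
So $i$ determines $\sigma$, and by regularity also $V$. This proves \eqref{e:lost}.

Integration in $\beta$ and $\alpha$ now gives
\[
\langle U_f-U_f^*\rangle\ge q\int_0^\infty\sum_{(\sigma,V)\in\mathcal B_\alpha}H(\sigma,V)^{q-1}\dd\alpha .
\]
The right-hand side is $\Lambda$, because $V$ rises with speed $1/|V|$.
\end{proof}

\subsection{New peaks}

Let $\alpha$ be a regular level and let $a<b$ satisfy $G(a)<G(b)$.
Let $A=(a^-,a^+)$ be the component of $\{G<G(b)\}$ containing $a$, and let $B=(b^-,b^+)$ be the component of $\{G>G(a)\}$ containing $b$.
These intervals are bounded, and
\[
G(a^\pm)=G(b),\qquad G(b^\pm)=G(a),\qquad a^+\le b,\qquad a\le b^-.
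\]
We call the pair $(a,b)$ a \emph{link at level $\alpha$} if
\begin{equation}\label{e:link}
G(a)\le G\le G(b)\quad\text{on }A\cup B
\end{equation}
and $a^+<b^-$.
Its \emph{excess} is $\sigma=G(b)-G(a)$ and its \emph{height} is $h=\sup_{A\times B}u-\alpha$.
By \eqref{e:link}, $a$ and $b$ are local extrema of $G$ and hence jumps of $f$.

\begin{lemma}\label{l:new}
For a regular level $\alpha$ and $\beta>\alpha$,
\[
U_v(\alpha,\beta)\le U_f^*(\alpha,\beta)+\#\{\text{links at level $\alpha$ with }h>\beta-\alpha\}.
\]
\end{lemma}

\begin{proof}
The number $U_v(\alpha,\beta)$ is at most the number of components $J$ of $\{v>\alpha\}$ on which $v$ exceeds $\beta$ somewhere.
Given such a $J$, choose $s<t$ with $\pi(s,t)\in J$ and $u(s,t)>\beta$.
Let $\Omega$ be the component of the open planar set $\{u>\alpha\}$ containing $(s,t)$. Then $\pi(\Omega)\subseteq J$.

Since $\alpha>0$ and $f$ has compact support, $\Omega$ is bounded.
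The function $(x,y)\mapsto G(y)-G(x)$ is positive in $\Omega$ and zero on $\partial\Omega$, so it attains its maximum at some $(a,b)\in\Omega$.
Define $A$ and $B$ as above.
The segments $A\times\{b\}$ and $\{a\}\times B$ lie in $\{u>\alpha\}$ and hence in $\Omega$.
So maximality gives \eqref{e:link}.
Consequently $G(y)\le G(x)$ for $(x,y)$ on the boundary of $A\times B$, and therefore $\Omega\subseteq A\times B$.

If $a^+<b^-$, then $(a,b)$ is a link with $h\ge u(s,t)-\alpha>\beta-\alpha$.
It determines $J$, because $\pi(a,b)\in J$.

Otherwise \eqref{e:link} gives $G(a)\le G\le G(b)$ on all of $[a,b]$.
By regularity both inequalities are strict in the interior.
So the interval $(a,b)$ lies in $\{v>\alpha\}$ by \eqref{e:record}, and thus in $J$.
Put $s'=\max(s,a)$ and $t'=\min(t,b)$.
Since $s\in A$ and $t\in B$, we have $s'<t'$ and $G(t')-G(s')\ge G(t)-G(s)>0$.
Hence $u(s',t')\ge u(s,t)>\beta$.
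So $f$ exceeds $\beta$ somewhere in $J$, and $J$ is counted by $U_f^*(\alpha,\beta)$.
\end{proof}

We next locate a link in the flow, at the time equal to its excess.

\begin{lemma}\label{l:ends}
Let $(a,b)$ be a link at level $\alpha$ with excess $\sigma$.
Then $E_\alpha^\sigma$ has components $P=(a,p)$ and $Q=(p',b)$ with $a^+<p<p'<b^-$. Moreover,
\begin{equation}\label{e:zero}
\int_a^b(f^\sigma-\alpha)=0 .
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $a$ lies in a component $(c,d)$ of $E_\alpha^\sigma$.
Then $G(c)<G(a)$ by Lemma~\ref{l:flow}(1), so $c<a^-$ by \eqref{e:link}.
But now $G(a)-G(a^-)=-\sigma$ contradicts Lemma~\ref{l:flow}(1).
Hence $a$ lies in a gap.

Suppose that $a$ is not the right endpoint of this gap.
Since $a^+\ne b$ and $G(a^+)=G(b)$, regularity shows that $a^+$ is not a jump, so $G$ keeps increasing past $a^+$.
Regularity and \eqref{e:link} also give $G>G(a)$ on $(a,a^+]$.
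So there is $t>a^+$ with $G>G(a)$ on $(a,t]$ and $G(t)>G(b)$.
By Lemma~\ref{l:flow}(2), the gap cannot end in $(a,t]$.
It therefore contains $[a,t]$, and $G(t)-G(a)>\sigma$ contradicts Lemma~\ref{l:flow}(2).

Thus $a$ is the left endpoint of a component $P=(a,p)$.
By Lemma~\ref{l:flow}(1), $G(p)>G(a)+\sigma=G(b)$, so $p>a^+$ and $p\ne b$.
Symmetrically, there is a component $Q=(p',b)$ with $p'<b^-$.
It differs from $P$, so $p<p'$.
Finally, $Z^\sigma(a)=0$ and $Z^\sigma(b)=\sigma$, and \eqref{e:zero} follows from \eqref{e:G}.
\end{proof}

Fix a regular time $\sigma$ with $f^\sigma\ne0$.
List the tops and bottoms of $f^\sigma$ from left to right as
\[
T_0,\ V_1,\ T_1,\ \dots,\ V_n,\ T_n,\qquad n\le m,
\]
and put
\[
H_i=H(\sigma,V_i),\qquad L_i=|V_i|+\frac\sigma{H_i}.
\]
Consider a link of excess $\sigma$ at any regular level $\alpha$.
Since $p$ is a downward and $p'$ an upward jump of $f^\sigma$, the bottoms in $[p,p']$ form a nonempty string $V_j,\dots,V_l$.
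We call $(j,l)$ the \emph{span} of the link.
The function $f^\sigma$ is monotone from $T_{j-1}$ to $V_j$ and from $V_l$ to $T_l$, so
\begin{equation}\label{e:span}
T_{j-1}\subseteq P,\qquad T_l\subseteq Q,\qquad f^\sigma(V_j)\le\alpha,\qquad f^\sigma(V_l)\le\alpha .
\end{equation}

\begin{lemma}\label{l:unique}
Among the links of excess $\sigma$, at all regular levels together, each span occurs at most once.
\end{lemma}

\begin{proof}
Let $(a,b)$ and $(\tilde a,\tilde b)$ be such links with the same span, at levels $\alpha\le\tilde\alpha$.
By \eqref{e:span}, the corresponding components satisfy $\tilde P\subseteq P$ and $\tilde Q\subseteq Q$.
So $a\le\tilde a<\tilde b\le b$, and $f^\sigma>\alpha$ on $(a,\tilde a)\cup(\tilde b,b)$. By \eqref{e:zero},
\[
0=\int_a^b(f^\sigma-\alpha)\ge\int_{\tilde a}^{\tilde b}(f^\sigma-\alpha)=(\tilde\alpha-\alpha)(\tilde b-\tilde a).
\]
Hence $\tilde\alpha=\alpha$, and then $\tilde P=P$ and $\tilde Q=Q$.
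\end{proof}

\begin{lemma}\label{l:height}
A link $(a,b)$ of excess $\sigma$ and span $(j,l)$ satisfies
\[
b-a\ge L_j+\dots+L_l,\qquad h\le\frac\sigma{L_j+\dots+L_l}.
\]
\end{lemma}

\begin{proof}
Let $\alpha$ be its level. Set $X_{j-1}=P$, $X_l=Q$ and $X_i=T_i$ for $j\le i<l$. Define
\[
\lambda_{j-1}=\frac\sigma{\max_Pf-\alpha},\qquad
\lambda_l=\frac\sigma{\max_Qf-\alpha},\qquad
\lambda_i=|T_i|\quad(j\le i<l),
\]
and let $L=\sum_{i=j}^l|V_i|+\sum_{i=j-1}^l\lambda_i$.
The denominators are positive by \eqref{e:top} and \eqref{e:span}.

We first prove both bounds with $L$ in place of $L_j+\dots+L_l$.
Let $(s,t)\in A\times B$ with $u(s,t)>\alpha$.
By \eqref{e:link} we can write $G(t)-G(s)=\theta\sigma$ with $0<\theta\le1$.
From $\max(s,a)$ to $a^+$ the function $G$ increases by at least $\theta\sigma$.
As $(a,a^+)\subseteq P$, its slope there is at most $\sigma/\lambda_{j-1}$.
Hence $a^+-s\ge\theta\lambda_{j-1}$, and likewise $t-b^-\ge\theta\lambda_l$.
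The plateaus $V_j,T_j,\dots,V_l$ lie between $a^+$ and $b^-$.
Altogether $t-s\ge\theta L$, which means $u(s,t)-\alpha\le\sigma/L$.
Thus $h\le\sigma/L$, and the choice $(s,t)=(a,b)$ gives $b-a\ge L$.

It remains to find an injection $\iota\colon\{j,\dots,l\}\to\{j-1,\dots,l\}$ with $\lambda_{\iota(i)}\ge\sigma/H_i$, for then $L\ge L_j+\dots+L_l$.
Initially, let each $X_k$ form a block of which it is the leader.
Go through $V_j,\dots,V_l$ in order of decreasing value.
The bottom $V_i$ separates two blocks, which we unite.
Of their two leaders, let $X_{\iota(i)}$ be one on which $\max f$ is smaller, and let the other lead the united block.
The map $\iota$ is injective, because $X_{\iota(i)}$ never leads again.

When $V_i$ is treated, all bottoms treated earlier have strictly larger values.
If one of the two blocks contains $P$, then $V_j$ is $V_i$ or was treated earlier, so $f^\sigma(V_i)\le\alpha$ by \eqref{e:span}. The same holds for $Q$.
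It follows that the two blocks lie in the components $K^-$ and $K^+$ belonging to $V_i$. Therefore
\[
H_i\ge\max_{X_{\iota(i)}}f-f^\sigma(V_i)\ge\frac\sigma{\lambda_{\iota(i)}}.
\]
The last step uses $f^\sigma(V_i)\le\alpha$ if $X_{\iota(i)}$ is $P$ or $Q$, and \eqref{e:top} otherwise.
\end{proof}

\subsection{Summation}

Integrating Lemma~\ref{l:new} gives
\[
\langle U_v\rangle-\langle U_f^*\rangle
\le q\int_0^\infty\sum_{\substack{\text{links at}\\\text{level }\alpha}}h^{q-1}\dd\alpha
=q\int_0^\infty\sum_{\substack{\text{links of}\\\text{excess }\sigma}}\frac{h^{q-1}}{b-a}\dd\sigma .
\]
For the equality we substitute $\sigma=\int_a^bf-\alpha(b-a)$ separately for each of the finitely many pairs of jumps $a<b$.
By Lemma~\ref{l:ends}, the last sum is empty if $f^\sigma=0$.
At the other regular times, Lemmas~\ref{l:unique} and~\ref{l:height} bound it by
\[
\sigma^{q-1}\sum_{1\le j\le l\le n}(L_j+\dots+L_l)^{-q}.
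\]
If $l-j+1=k$, then $(L_j+\dots+L_l)^{-q}\le k^{-q-1}\sum_{i=j}^lL_i^{-q}$ by convexity.
Each index belongs to at most $k$ strings of length $k$, so
\[
\sum_{1\le j\le l\le n}(L_j+\dots+L_l)^{-q}\le\sum_{k=1}^mk^{-q}\sum_{i=1}^nL_i^{-q}.
\]
The weighted inequality between arithmetic and geometric means gives
\[
L_i^q=\Bigl(|V_i|+\frac\sigma{H_i}\Bigr)^q\ge\frac{q^q}{(q-1)^{q-1}}\,|V_i|\Bigl(\frac\sigma{H_i}\Bigr)^{q-1}.
\]
Combining these estimates, we find $\langle U_v\rangle-\langle U_f^*\rangle\le c_{q,m}\Lambda$.
Proposition~\ref{p:key} now follows from Lemma~\ref{l:lost}. \qed

\section{Proof of Theorems~\ref{t:main}--\ref{t:peaks}}\label{s:thms}

Low and high points are defined by strict inequalities.
Hence $N_g$ and $U_g$ are lower semicontinuous under pointwise convergence of $g$.
By Fatou's lemma, so are $\var_q(g)$ and $\langle U_g\rangle$.

\subsection{Step functions}

Let $g\ge0$ be a step function with at most $m+1$ peaks, not necessarily of compact support.
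Set it to zero outside a large interval, and move each jump slightly towards the side of the larger value.
In this way we obtain step functions $g_k\le g$ that satisfy the hypotheses of Proposition~\ref{p:key}, converge to $g$ almost everywhere and have $U_{g_k}=U_g$ for $0<\alpha<\beta$.
Then $M_wg_k\to M_wg$ pointwise. Write
\[
\Delta_k=\langle U_{g_k}-U_{g_k}^*\rangle\ge0 .
\]

\begin{lemma}\label{l:step}
We have $2\Delta_k\le\var_q(g)^q$ and
\[
\var_q(M_wg)^q\le\var_q(g)^q+\liminf_{k\to\infty}\,2(c_{q,m}-1)\Delta_k .
\]
\end{lemma}

\begin{proof}
Proposition~\ref{p:key} and lower semicontinuity give
\begin{equation}\label{e:U}
\langle U_{M_wg}\rangle\le\langle U_g\rangle+\liminf_{k\to\infty}\,(c_{q,m}-1)\Delta_k<\infty .
\end{equation}
If a function $\phi$ has $U_\phi(\alpha,\beta)<\infty$, then its high and low points form finitely many alternating groups.
Counting them shows that $N_\phi=2U_\phi-e_\phi$.
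Here $e_\phi\in\{0,1,2\}$ is the number of directions, left or right, in which some high point is followed by no low point.
Since $M_wg\ge g$, we have $e_{M_wg}\ge e_g$. Thus
\[
N_{M_wg}-N_g\le2(U_{M_wg}-U_g)
\]
for almost all $0<\alpha<\beta$, while both crossing numbers vanish for $\alpha\le0$.
Together with \eqref{e:U} this proves the second claim.

For the first, note that $U_{g_k}^*\ge1$ wherever $U_g\ge1$.
Hence $2(U_{g_k}-U_{g_k}^*)\le2\max(U_g-1,0)\le N_g$.
\end{proof}

In particular,
\begin{equation}\label{e:step}
\var_q(M_wg)^q\le\max(1,c_{q,m})\var_q(g)^q .
\end{equation}
If $\alpha$ is not a value of $g$, then $N_g(\alpha,\beta)$ is at most the number of jumps of $g$ across $\alpha$.
It vanishes if $\beta-\alpha\ge\var(g)$.
This gives $\var_q(g)^q\le q\var(g)^q$.
Using \eqref{e:wiener} and letting $q\to1$ in \eqref{e:step}, we obtain for $m\ge1$ that
\begin{equation}\label{e:step1}
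\var(M_wg)\le\Bigl(\sum_{k=1}^m\frac1k\Bigr)\var(g).
\end{equation}

\subsection{General functions}

For $0<\alpha<\beta$, each passage of $|f|$ between a low and a high point is a passage of $f$ across $[\alpha,\beta]$ or across $[-\beta,-\alpha]$.
So $N_{|f|}(\alpha,\beta)\le N_f(\alpha,\beta)+N_f(-\beta,-\alpha)$, and $\var_q(|f|)\le\var_q(f)$.
Also $\var(|f|)\le\var(f)$. We may therefore assume $f\ge0$.

Under the hypotheses of Theorem~\ref{t:w} or~\ref{t:peaks}, $f$ has one-sided limits everywhere, including at $\pm\infty$.
Given $\epsilon>0$, we can thus divide $\R$ by finitely many points into open intervals on which $f$ oscillates by at most $\epsilon$.
On each of them replace $f$ by one of its values there.
The resulting step function $g$ satisfies
\[
N_g\le N_f,\qquad\var(g)\le\var(f),\qquad|M_wg-M_wf|\le\epsilon,
\]
and it has at most $n$ peaks if $f$ does.
Letting $\epsilon\to0$ in \eqref{e:step} and \eqref{e:step1}, and using $c_{q,m}\le c_q$, proves the inequalities in Theorems~\ref{t:main}--\ref{t:peaks}.

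\subsection{Cases of equality}

Let $q>q_0$ and let $f$ be as in the second part of Theorem~\ref{t:main}.

Suppose that $f$ is unimodal. Then $\var_q(f)^q=2(\sup f)^q$.
The condition on one-sided limits gives $\sup M_wf\ge\sup f$.
Since $f$ vanishes at infinity and $w$ has infinite integral over half-lines, $M_wf$ tends to $0$ at $\pm\infty$.
So $\var_q(M_wf)^q\ge2(\sup f)^q$ by \eqref{e:wiener}, and equality holds.

Suppose that $f$ is not unimodal.
By the condition on one-sided limits, there are disjoint bounded open intervals $I_1,I_2,I_3$, in this order, and $\delta>0$ with
\[
\inf_{I_1\cup I_3}f\ge\sup_{I_2}f+2\delta .
\]
Shrink these intervals slightly.
For small $\epsilon$ and then large $k$, the approximations $g_k$ constructed above satisfy the same inequality with $\delta$ in place of $2\delta$.
Let $I$ be the convex hull of $I_1\cup I_3$ and let $\mu=\min_Ig_k$. This minimum is attained between $I_1$ and $I_3$.
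If $x$ lies between $I_1$ and $I_3$, then the largest subinterval of $I$ centred at $x$ contains $I_1$ or $I_3$. Hence
\[
M_wg_k\ge\mu+\eta\ \text{ on }I,\qquad
\eta=\delta\,\frac{\min\bigl(\int_{I_1}w,\int_{I_3}w\bigr)}{\int_Iw}.
\]
For $\mu<\alpha<\beta<\mu+\eta$, the intervals $I_1$ and $I_3$ consist of high points of $g_k$, are separated by a low point and lie in one component of $\{M_wg_k>\alpha\}$.
So $U_{g_k}-U_{g_k}^*\ge1$ for almost all such $(\alpha,\beta)$, and $\Delta_k\ge\eta^q$.
The number $\eta$ depends on neither $\epsilon$ nor $k$.
Lemma~\ref{l:step} and the limit $\epsilon\to0$ give
\[
\var_q(M_wf)^q\le\var_q(f)^q-2(1-c_q)\eta^q<\var_q(f)^q .
\]
Theorems~\ref{t:main} and~\ref{t:w} are proved. \qed

\section{Proof of Theorem~\ref{t:ex}}\label{s:ex}

Let $\rho=1/5$, $\epsilon=10^{-3}$ and $p_i=4^i$ for $i\ge1$. Define
\[
w_0=\mathbf 1_{(-\infty,0)}+\sum_{i\ge1}\bigl(\rho\mathbf 1_{(p_i-1,p_i)}+(1-\rho)\mathbf 1_{(p_i,p_i+1)}\bigr),
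\qquad
f_n=\sum_{i=1}^n\mathbf 1_{(p_i-1,p_i)},
\]
where we also allow $n=\infty$.
Let $w(t)=w_0(t)$ where $w_0(t)>0$, and $w(t)=\epsilon e^{-t}$ elsewhere. This is a weight.

For $1\le j\le l$ put $y_{jl}=(p_j+p_l)/2$. These are distinct integers.
We claim that $M_wf_n(y_{jl})\le\rho$. Consider
\[
\Gamma(t)=\int_0^t(f_\infty-\rho)w_0=
\begin{cases}
\rho|t|&\text{if }t<0,\\
\rho(1-\rho)\sum_i\max(1-|t-p_i|,0)&\text{if }t\ge0.
\end{cases}
\]
Since $f_n\le f_\infty$, and $f_\infty=0$ wherever $w\ne w_0$, it suffices to check that $\Gamma(y+r)\le\Gamma(y-r)$ for $y=y_{jl}$ and $r>0$.
The left-hand side vanishes unless $|y+r-p_i|<1$ for some $i$.
As $y>p_l/2$, this forces $i\ge l$.
If $i=l$, then the two sides are equal, because the reflection in $y$ maps $p_l$ to $p_j$.
If $i>l$, then $y-r\le2p_l-4p_l+1\le-7$, so $\Gamma(y-r)\ge7\rho>\Gamma(y+r)$.
This proves the claim.

Now let $l\le n$ and $k=l-j$.
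The interval $(p_j-1,p_l)$ has centre $y_{jl}-\frac12$ and $w$-measure at most $k+\rho+\epsilon$. Therefore
\[
M_wf_n\bigl(y_{jl}-\tfrac12\bigr)\ge\frac{(k+1)\rho}{k+\rho+\epsilon}=\rho+h_k,
\qquad h_k=\frac{0.1598}{k+0.201}.
\]
The points $y_{jl}-\frac12$ and $y_{jl}$ alternate, and $M_wf_n$ tends to $0$ at $-\infty$.
Write $\var_1=\var$. Since $\var_q(f_n)^q=2n$, \eqref{e:wiener} gives
\[
\frac{\var_q(M_wf_n)^q}{\var_q(f_n)^q}\ge\sum_{k=0}^{n-1}\Bigl(1-\frac kn\Bigr)h_k^q\qquad(q\ge1).
\]
For $q=1$ the sum is at least
\[
\frac17\Bigl(\sum_{k=0}^{n-1}\frac1{k+0.201}-1\Bigr)\ge\frac17\sum_{k=1}^n\frac1k\ge\frac17\log n .
\]
For $q>1$ it converges to $\sum_{k\ge0}h_k^q\ge7^{-q}\zeta(q)$.
This series decreases in $q$, because all $h_k<1$.
By the trapezoidal estimate for a convex function,
\[
\sum_{k\ge0}h_k^{4/3}\ge0.1598^{4/3}\Bigl(0.201^{-4/3}+\tfrac12\cdot1.201^{-4/3}+3\cdot1.201^{-1/3}\Bigr)>1.01 .
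\]
Both parts of the theorem follow. \qed

\section{Discrete setting}\label{s:Z}

We use the embedding of Bilz and Weigt.
Given $f\colon\Z\to\R$ with $\var_q(f)<\infty$, let $f_c$ equal $f(n)$ on $[n-\frac12,n+\frac12)$.
Then $N_{f_c}=N_f$.
The average of $|f_c|$ over $(n-r,n+r)$ is constant for $r\le\frac12$ and monotone in $r$ between consecutive elements of $\Z+\frac12$.
Hence $Mf(n)=Mf_c(n)$ for all integers $n$, which is \cite[Lemma~4.1]{BW21}.
Restriction to $\Z$ does not increase crossing numbers, so for $q\ge q_0$ Theorem~\ref{t:main} gives
\[
\var_q(Mf)\le\var_q(Mf_c)\le\var_q(f_c)=\var_q(f).
\]

Let $q>q_0$ and let $f\ge0$ vanish at infinity.
If the outer terms agree, then $f_c$ is unimodal by Theorem~\ref{t:main}, and so is $f$.
Conversely, let $f$ be unimodal.
Since $Mf\ge f$ and $Mf$ vanishes at infinity, $\var_q(Mf)^q\ge2(\max f)^q=\var_q(f)^q$.
This proves Theorem~\ref{t:Z}. \qed

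\end{document}
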